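\documentclass[11pt,prd,nofootinbib,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{On Negative Mass, Thermal Runaway and Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gas of negative mass has a convergent partition function only at negative temperature, so it cannot be in equilibrium with ordinary matter. This work determines what happens instead, for a homogeneous mixture of positive and negative hard spheres obeying the Boltzmann equation. The ratio $r$ of the smaller to the larger absolute mass has a critical value $r_c$, fixed by an explicit $2\times2$ matrix. For equal diameters and densities, $1/17<r_c<1/13$. Above $r_c$, no nontrivial solution exists on any time interval. Below $r_c$, the solution lasts a finite time $t_*$, and the two temperatures diverge like $\pm(t_*-t)^{-2}$. The entropy of the $N$ particles is real and grows as $3Nk_B\ln[t_*/(t_*-t)]$, up to a bounded term. Moreover, whatever the velocity distributions, a collision between opposite signs produces on average an entropy of at least $rk_B/96$. The order of this bound is optimal for small $r$.
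\end{abstract}

\maketitle

\section{Introduction}

Statistical mechanics takes for granted that kinetic energy is positive. This makes the partition function converge, and it allows two gases in contact to reach a common temperature. A particle of negative inertial mass breaks the rule without violating any conservation law. What, then, is the entropy of a gas containing both signs of mass?

The mechanics of negative mass has been studied for a long time \cite{Bondi,Bonnor,Hammond}. On the thermal side, Pollard and Dunning-Davies concluded that negative mass requires a negative temperature and cannot be in equilibrium with positive mass \cite{Pollard}; see also Ref.~\cite{Barzi}. Campos compared two ways of making the partition function converge \cite{Campos}. With a negative temperature, he obtained a factor $(-1)^N$ and a complex entropy for odd $N$. With an imaginary velocity, he recovered the ordinary entropy, which he then used to assign a fixed total entropy to a mixture.

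Two works are closest to the dynamical question. Gross, Strumia, Teresi and Zirilli argued that classical fields with opposite signs of kinetic energy drift toward infinite entropy, and computed the rate from Boltzmann equations with each field taken to be thermal \cite{Gross}. Artigue classified the finite systems of signed masses on a line that can undergo infinitely many collisions in finite time \cite{Artigue}. Neither work decides whether the kinetic equation of a mixture has solutions, or whether those solutions stay near thermal distributions.

The present work treats both questions for hard spheres, with no assumption of thermal distributions or weak coupling. There are four results.
\begin{enumerate}
\item Above a critical mass ratio, the runaway is instantaneous and the Boltzmann equation has no solution (Theorem~\ref{th:none}).
\item At and below this ratio, solutions exist. Below it, the runaway takes a finite time and has exponent $2$ (Theorem~\ref{th:exist}).
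\item The entropy produced per collision between opposite signs has a positive lower bound that depends only on the mass ratio (Theorem~\ref{th:gap}).
\item Below the critical ratio, the entropy stays within a bounded distance of the sum of two ideal-gas entropies at opposite-sign temperatures, and it diverges logarithmically (Theorem~\ref{th:entropy}).
\end{enumerate}

Section~\ref{sec:coll} sets up the collisions. Section~\ref{sec:crit} revisits the partition function and defines the critical ratio. The runaway is studied in Section~\ref{sec:run} and the entropy in Section~\ref{sec:ent}. Section~\ref{sec:disc} discusses the results and their limits.

\section{Positive and Negative Mass Collisions}\label{sec:coll}

Consider a homogeneous dilute gas in a volume $V$, with two species $i=\pm$ of masses $m_i$ and number densities $n_i>0$. Write $N_i=n_iV$ and $N=N_++N_-$. For a pair with velocities $v,w$, the relative and center-of-mass velocities are
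\[
g=v-w,\qquad W=\frac{m_iv+m_jw}{m_i+m_j}.
\]
An elastic collision preserves $W$ and $|g|$. The outgoing velocities are therefore
\begin{equation}\label{eq:rule}
v'=v+\gamma_{ij}(|g|\omega-g),\qquad w'=w-\gamma_{ji}(|g|\omega-g),\qquad \gamma_{ij}=\frac{m_j}{m_i+m_j},
\end{equation}
where $\omega$ is a unit vector. For hard spheres, $\omega$ is uniformly distributed and the collision rate is proportional to $\sigma_{ij}|g|$, with cross sections $\sigma_{ij}=\sigma_{ji}>0$. Brackets $\langle\cdot\rangle$ denote the average over $\omega$.

If $m_++m_-=0$, conservation of momentum fixes $g$ and the spheres cannot rebound, so this case is excluded. Since Eq.~(\ref{eq:rule}) contains only mass ratios, the heavier species may be taken to be the positive one. Put
\[
m_+=a,\quad m_-=-b,\quad r=\frac ba\in(0,1),\quad \alpha=\frac r{1-r},\quad \kappa=\frac{4r}{(1-r)^2},\quad \eps_i(v)=\tfrac12|m_i||v|^2 .
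\]
When $v$ belongs to the positive species and $w$ to the negative one, $W=v+\alpha g=w+g/(1-r)$. The two absolute energies then change by the same amount, and Eq.~(\ref{eq:rule}) gives
\begin{equation}\label{eq:gain}
\big\langle\eps_+(v')+\eps_-(w')\big\rangle-\eps_+(v)-\eps_-(w)=\frac\kappa2\,g\cdot(av-bw).
\end{equation}

Let $f_i(t,v)$ be the velocity distributions, normalized to one. Write $F_{ij}=f_i(v)f_j(w)$, and let $\bar F_{ij}$ be its average over the direction of $g$ at fixed $W$ and $|g|$. With $\nu_{ij}=n_j\sigma_{ij}$, the Boltzmann equation reads
\begin{equation}\label{eq:B}
\partial_tf_i=\sum_j\nu_{ij}\int|g|\,(\bar F_{ij}-F_{ij})\,dw .
\end{equation}
One has $dv\,dw=dW\,dg$ for any signs of the masses. Hence, for a pair of test functions $\varphi_\pm$,
\begin{align}
\frac d{dt}\sum_in_i\int\varphi_if_i&=\frac12\sum_{i,j}n_i\nu_{ij}\iint|g|\,\Delta_{ij}(v,w)\,f_i(dv)f_j(dw),\label{eq:weak}\\
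\Delta_{ij}(v,w)&=\langle\varphi_i(v')+\varphi_j(w')\rangle-\varphi_i(v)-\varphi_j(w).\nonumber
\end{align}

Define the moments $M_k=\int|v|^k(f_++f_-)$. A \emph{solution} on $[0,t_1]$ is a pair of families of probability measures such that $\int_0^{t_1}M_1dt<\infty$ and the time-integrated form of Eq.~(\ref{eq:weak}) holds for all bounded Borel $\varphi_\pm$. The condition on $M_1$ says that the mean number of collisions per particle is finite. It makes $f_i(t)$ continuous in total variation. A solution has \emph{finite energy} if $M_2$ is bounded. Initial densities are \emph{admissible} if $f_i(0,v)\le C_k(1+|v|)^{-k}$ for every $k$, as is the case for Maxwellians.

Let $u_i$ be the mean of $f_i$, and $\Theta_i=\int|v-u_i|^2f_i$ its variance. The kinetic temperatures and Boltzmann's entropy are
\begin{equation}\label{eq:defS}
k_BT_i=\frac{m_i\Theta_i}3,\qquad S=k_B\sum_iN_i\Big[1+\ln\frac{|m_i|^3}{n_ih^3}-H(f_i)\Big],\qquad H(f)=\int f\ln f ,
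\end{equation}
where $h$ is Planck's constant.

Throughout, $\E$ denotes the average over independent velocities $v$ and $z$ with law $f_+$, and $w$ with law $f_-$. Unlabelled constants $c,C>0$ may change from line to line. They may depend on the parameters and on the solution considered, but not on $t$.

\section{Partition Function and Critical Mass Ratio}\label{sec:crit}

\subsection{Partition Function}

The phase-space measure of one particle is $d^3x\,d^3P/h^3$, and $d^3P=|m|^3d^3v$. Thus
\begin{equation}\label{eq:Z}
Z_1=\frac{V|m|^3}{h^3}\int e^{-m|v|^2/2k_BT}d^3v=V\Big(\frac{2\pi mk_BT}{h^2}\Big)^{3/2}>0\qquad(mT>0),
\end{equation}
and the integral diverges if $mT<0$. This is the known result \cite{Pollard,Barzi}. The sign $(-1)^N$ of Ref.~\cite{Campos} comes from using $m^3$ in place of $|m|^3$, and with the correct Jacobian the entropy is real for every $N$. In the thermodynamic limit it has the Sackur--Tetrode form
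\begin{equation}\label{eq:ST}
S_i^{\rm eq}(T_i)=N_ik_B\left\{\frac52+\ln\left[\frac1{n_i}\Big(\frac{2\pi m_ik_BT_i}{h^2}\Big)^{3/2}\right]\right\}.
\end{equation}

For $m<0<T$, an imaginary velocity turns the integral into Eq.~(\ref{eq:Z}) at temperature $-T$, times a constant phase. It assigns the negative value $3k_BT/m$ to the mean of $v\cdot v$, so it does not describe a distribution of real velocities at temperature $T$. Neither prescription gives the mixture a canonical state, and its entropy has to be found from the dynamics.

\subsection{Critical Mass Ratio}

A very fast particle sees the others as being at rest. This observation underlies the theory of energy cascades in inelastic gases \cite{BenNaim}, and here it leads to a cascade with two species.

Put $w=0$ in Eq.~(\ref{eq:rule}). The variable $U=(1-\omega\cdot v/|v|)/2$ is uniform on $[0,1]$. The absolute energies of projectile and target after the collision are
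\[
\big((1-U)\eps,\ U\eps\big)\ \text{for like particles},\qquad \big((1+\kappa U)\eps,\ \kappa U\eps\big)\ \text{for unlike particles},
\]
where $\eps$ is the incoming absolute energy. Take $\varphi_i(v)=\psi_i(x)$ with $x=\ln\eps_i(v)$, and $\varphi_i(0)=0$. Then $\sum_j\nu_{ij}\Delta_{ij}(v,0)=(\cL\psi)_i(x)$, where, for $j\ne i$,
\begin{align}
(\cL\psi)_i(x)={}&\nu_{ii}\big\langle2\psi_i(x+\ln U)-\psi_i(x)\big\rangle\nonumber\\
&+\nu_{ij}\big\langle\psi_i(x+\ln(1+\kappa U))+\psi_j(x+\ln(\kappa U))-\psi_i(x)\big\rangle .\label{eq:L}
\end{align}
On vectors proportional to $e^{sx}$, with $s>-1$, this operator acts as the matrix
\begin{equation}\label{eq:A}
A_{ii}(s)=\nu_{ii}\frac{1-s}{1+s}+\nu_{ij}\left[\frac{(1+\kappa)^{s+1}-1}{\kappa(s+1)}-1\right],\qquad A_{ij}(s)=\nu_{ij}\frac{\kappa^s}{s+1}.
\end{equation}
The off-diagonal entries are positive. The larger eigenvalue $\lambda(s)$ is therefore simple, is analytic in $s$, and exceeds both diagonal entries. It has an analytic eigenvector with components $c_\pm(s)>0$. Hence
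\begin{equation}\label{eq:eig}
\cL\chi^s=\lambda(s)\chi^s,\qquad \chi_i^s(x)=c_i(s)e^{sx}.
\end{equation}

The diagonal entries show that $\lambda(s)>0$ for $0\le s\le1$, and that $\lambda(s)\to\infty$ as $s\to\infty$. For $s\ge1$, all entries increase strictly with $r$. So $\min_{s\ge1}\lambda(s)$ is a continuous, strictly increasing function of $r$. It is negative for small $r$, because $\lambda(2)\to-\min_i\nu_{ii}/3$ as $r\to0$. It is positive for $r$ near $1$, because $A_{ii}(s)\ge-\nu_{ii}+\nu_{ij}\kappa/2$ for $s\ge1$. There is therefore a unique \emph{critical ratio} $r_c\in(0,1)$ at which
\begin{equation}\label{eq:rc}
\min_{s\ge1}\lambda(s)=0 .
\end{equation}

For example, suppose that the diameters and densities are equal, so that all $\nu_{ij}=\nu$. Then $\lambda(2)=\nu(2\kappa^2+3\kappa-1)/3$, which is negative for $r=1/17$. For $s\ge1$, the bound $\langle(1+\kappa U)^s\rangle\ge1+s\kappa/2$ gives
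\[
\frac{\lambda(s)}\nu>\frac2{s+1}+\frac{s\kappa}2-1\ge2\sqrt\kappa-\frac\kappa2-1 ,
\]
which is positive for $r=1/13$. Thus $1/17<r_c<1/13$.

\section{Thermal Runaway}\label{sec:run}

\subsection{Heating Rate}

The first step shows that no finite-energy gas lasts forever, whatever the mass ratio.

\begin{lemma}\label{lem:heat}
For a finite-energy solution on $[0,t_1]$, the moment $M_3$ is integrable in time and
\begin{equation}\label{eq:heat}
\dot\Theta_+\ge2\nu_{+-}\alpha^2\,\E|g|^3\ge2\nu_{+-}\alpha^2\,\Theta_+^{3/2}.
\end{equation}
Consequently, $t_1<[\nu_{+-}\alpha^2\sqrt{\Theta_+(0)}]^{-1}$.
\end{lemma}

\begin{proof}
Use $\varphi_i=\min(\eps_i,R)$ in Eq.~(\ref{eq:weak}). Let $\eps\ge\eps_*$ be the two incoming absolute energies. A like collision preserves their sum, so $\Delta_{ij}\ge-\eps_*$. An unlike collision preserves their difference, so one outgoing energy is at least $\eps-\eps_*$, and $\Delta_{ij}\ge-2\eps_*$. In both cases $|g|\Delta_{ij}\ge-C|g||v||w|$, which is integrable.

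Let $R\to\infty$. By Fatou's lemma and Eq.~(\ref{eq:gain}), $\E\big[|g|(a|v|^2+b|w|^2)\big]$ is integrable in time. So is $M_3$, and quadratic test functions are therefore allowed.

Like collisions do not change $\Theta_+$. In unlike collisions, $\langle v'-v\rangle=\alpha g$ and $\langle|v'-v|^2\rangle=2\alpha^2|g|^2$. Hence
\begin{equation}\label{eq:theta}
\dot u_+=\nu_{+-}\alpha\,\E\big[|g|g\big],\qquad \dot\Theta_+=2\nu_{+-}\,\E\big[\alpha|g|\,g\cdot(v-u_+)+\alpha^2|g|^3\big].
\end{equation}
The map $g\mapsto|g|g$ is the gradient of a convex function, so
\[
2\,\E\big[|g|\,g\cdot(v-u_+)\big]=\E\big[(v-z)\cdot\big(|v-w|(v-w)-|z-w|(z-w)\big)\big]\ge0 .
\]
Jensen's inequality completes Eq.~(\ref{eq:heat}). Integrating the derivative of $\Theta_+^{-1/2}$ gives the bound on $t_1$.
\end{proof}

\subsection{Bounded Collision Rate}

Solutions will be constructed by Arkeryd's method \cite{Arkeryd}, in which the rate $|g|$ is first replaced by $B(g)=\min(|g|,\Lambda)$. Writing $F=F_{+-}$, define
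\begin{equation}\label{eq:D}
D=\iint|g|\,F\ln\frac F{\bar F}\,dv\,dw .
\end{equation}

\begin{lemma}\label{lem:cut}
Suppose that the initial densities have finite entropy and finite $M_p$, for some $p\ge2$. The cut-off equation has a global solution $f^\Lambda$, with $M_p$ locally bounded. Suppose further that $M_2$ is uniformly bounded on $[0,t_1]$ along a sequence $\Lambda\to\infty$. Then a subsequence converges weakly in $L^1$, for every $t\le t_1$, to a finite-energy solution of Eq.~(\ref{eq:B}). This solution satisfies
\begin{equation}\label{eq:H}
S(t)-S(0)\ge k_BVn_+n_-\sigma_{+-}\int_0^tD\,dt' .
\end{equation}
\end{lemma}

\begin{proof}
Let $n=n_++n_-$. Choose a time step $\tau$ so small that $\theta_{ij}=\tau n\sigma_{ij}B\le1$. One Euler step replaces $f_i$ by the mixture, with weights $n_j/n$, of the first marginals of the densities
\[
F^\tau_{ij}=(1-\theta_{ij})F_{ij}+\theta_{ij}\bar F_{ij}.
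\]
It preserves probability densities and multiplies $M_p$ by at most $1+C\Lambda\tau$. The cut-off collision operator is a bounded quadratic map on $L^1$, so the scheme converges to a global solution as $\tau\to0$.

The functional $H$ is convex, and its value on a joint density is at least the sum of its values on the marginals. After one step, therefore,
\[
\sum_in_iH(f_i^{\rm new})\le\sum_{i,j}\frac{n_in_j}{2n}H(F^\tau_{ij})\le\sum_in_iH(f_i)-\frac\tau2\sum_{i,j}n_i\nu_{ij}\iint B\,F_{ij}\ln\frac{F_{ij}}{\bar F_{ij}} .
\]
Each of the last integrals equals $\iint B\,[F_{ij}\ln(F_{ij}/\bar F_{ij})-F_{ij}+\bar F_{ij}]$, whose integrand is nonnegative and convex. Lower semicontinuity gives Eq.~(\ref{eq:H}) for $f^\Lambda$, with $B$ in place of $|g|$.

The bounds on $H$ and $M_2$ make the family $f^\Lambda(t)$ weakly compact in $L^1$, by the Dunford--Pettis theorem. The family is also uniformly Lipschitz in time, so a subsequence converges weakly for every $t$. The products $F_{ij}$ converge weakly as well. The bound on $M_2$ controls the factor $|g|$, so Eq.~(\ref{eq:weak}) passes to the limit. Finally, lower semicontinuity at a fixed cut-off, followed by monotone convergence in that cut-off, gives Eq.~(\ref{eq:H}).
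\end{proof}

\subsection{Instantaneous Runaway}

The next result is analogous to instantaneous gelation in coagulation theory \cite{Carr}. Its criterion has the same form as the one for the speed of a branching random walk \cite{Biggins}. Neither theory is needed in the proof.

\begin{theorem}\label{th:none}
Let $r>r_c$. Unless $f_+(0)$ and $f_-(0)$ are the same point mass, Eq.~(\ref{eq:B}) has no solution on $[0,t_1]$ for any $t_1>0$. For admissible data and every $t_1>0$, the cut-off solutions satisfy $\sup_{t\le t_1}M_2\to\infty$ as $\Lambda\to\infty$.
\end{theorem}

\begin{proof}
The second assertion follows from the first and Lemma~\ref{lem:cut}. For the first, suppose that a solution exists. We show that its velocity tail must be exponentially small, and then that collisions make it larger than that.

\emph{Step 1: a test function.} We construct nonzero, nonnegative, bounded Lipschitz functions $\psi_\pm$, vanishing near $-\infty$, such that
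\begin{equation}\label{eq:sub}
(\cL\psi)_i\ge\delta>0\quad\text{on the closed support of }\psi_i .
\end{equation}
They have the form $\psi=\max(\chi,0)=\chi+\chi^{\rm neg}$, with $\chi^{\rm neg}\ge0$. On the support of $\psi_i$ one has $\chi_i^{\rm neg}=0$, and so $(\cL\chi^{\rm neg})_i\ge0$ there. By hypothesis, $\lambda(s)>0$ for all $s\ge0$. There are two cases.

First, suppose that $\lambda(s)<\lambda(0)$ for some $s\in(-1,0)$. Take $\chi=\chi^0-\chi^s$. Where $\chi_i\ge0$,
\[
(\cL\psi)_i\ge\lambda(0)c_i(0)-\lambda(s)\chi^s_i\ge\big[\lambda(0)-\max(\lambda(s),0)\big]c_i(0)>0 .
\]

Otherwise, $\lambda$ attains its minimum over $(-1,\infty)$ at some $s\ge0$. At that point $\lambda>0$ and $\lambda'=0$. For a large number $\ell$, take $\chi=\ell^2\chi^s-\partial_s^2\chi^s$. Differentiating Eq.~(\ref{eq:eig}) twice gives
\[
\cL\chi=\lambda\chi-\lambda''\chi^s,\qquad \chi_i=\chi_i^s\,\big[\ell_i^2-(x-x_i)^2\big],
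\]
where $x_i=-c_i'/c_i$ and $\ell_i=\ell+O(1/\ell)$. Thus $\psi_i$ has compact support, on which
\begin{equation}\label{eq:edge}
(\cL\psi)_i=\chi^s_i\,\big\{\lambda[\ell_i^2-(x-x_i)^2]-\lambda''\big\}+(\cL\chi^{\rm neg})_i .
\end{equation}
The first term is positive except within $O(1/\ell)$ of the two endpoints, where it is at least $-C\chi_i^s$.

Near the right endpoint, consider the jumps $\ln(1+\kappa U)$ with $U\ge1/2$. Near the left endpoint, consider the jumps $\ln(\kappa U)\in[-d-1,-d]$, for a fixed $d>|x_+-x_-|+|\ln\kappa|+2$. Both sets have a positive probability, independent of $\ell$. They land where the relevant component of $\chi^{\rm neg}$ is at least $c\,\ell\chi_i^s(x)$. For large $\ell$, Eq.~(\ref{eq:edge}) is therefore positive on the whole support. Continuity gives Eq.~(\ref{eq:sub}).

\emph{Step 2: an upper bound on the tail.} Set $\varphi_i(v)=\psi_i(\ln\eps_i(v))$. This function is bounded and Lipschitz, and its support $\Omega_i$ stays away from $v=0$. Define
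\[
G_{ij}(v,w)=|g|\,\langle\varphi_i(v')+\varphi_j(w')\rangle,\qquad Y_R(t)=\sum_in_i\int\varphi_i(v/R)\,f_i(t,dv),\qquad \nu_i=\sum_j\nu_{ij}.
\]
For $v\in\Omega_i$ and $|w|\le\zeta<1$, one has $|G_{ij}(v,w)-G_{ij}(v,0)|\le C\zeta|v|$ and $G_{ij}(v,0)\le C|v|$. By Eq.~(\ref{eq:sub}), a small enough $\zeta$ gives
\begin{equation}\label{eq:robust}
(1-\zeta)\sum_j\nu_{ij}\inf_{|w|\le\zeta}G_{ij}(v,w)-\nu_i|v|\varphi_i(v)\ge\frac\delta2|v|\qquad(v\in\Omega_i).
\end{equation}
Take $\zeta$ also smaller than the distance from $\Omega_\pm$ to the origin. Continuity in total variation implies that $f_j(t,\{|w|\le\zeta R\})\ge1-\zeta$ for all $t\le t_1$, once $R$ is large.

In the gain terms of Eq.~(\ref{eq:weak}), keep only the region $\{v\in R\Omega_i,\ |w|\le\zeta R\}$ and the region obtained by exchanging the particles. These are disjoint and contribute equally to the sum. In the loss terms, use $|g|\le|v|+|w|$. Equation~(\ref{eq:robust}) then yields
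\[
\dot Y_R\ge(cR-CM_1)\,Y_R ,
\]
with constants independent of $R$. Since $Y_R(t_1)\le C$, it follows that $Y_R(t)\le Ce^{-cR}$ for $t\le t_1/2$. The function $\varphi_+$ has a positive lower bound on some spherical shell. Summing over a geometric sequence of dilated shells gives, for large $R$,
\begin{equation}\label{eq:tail}
f_+(t,\{|v|\ge R\})\le Ce^{-cR}\qquad(t\le t_1/2).
\end{equation}

\emph{Step 3: a lower bound on the tail.} Choose distinct points in the supports of $f_+(0)$ and $f_-(0)$. After a Galilean transformation, the second is the origin and the first has modulus $2\rho>0$. Fix $1<q<\sqrt{1+\kappa/2}$ and $Q=\max(q,1+3\alpha)$.

For a small enough $\rho'\le\rho/2$, an unlike collision with $|v|\ge\rho$, $|w|\le\rho'$ and $U\ge1/2$ satisfies $q|v|\le|v'|\le Q|v|$. During an initial time interval, $f_-(t,\{|w|\le\rho'\})\ge c$. On that interval, the probabilities
\[
P_k(t)=f_+\big(t,\{\rho q^k\le|v|\le3\rho Q^k\}\big),\qquad P_{-1}=0,
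\]
obey
\[
\dot P_k\ge cP_{k-1}-C(Q^l+M_1)P_k\qquad(0\le k\le l),
\]
with constants independent of $l$. Since $P_0(0)>0$, integration gives
\[
P_l(t)\ge P_0(0)\,\frac{(ct)^l}{l!}\,\exp\Big(-CQ^lt-C\int_0^{t_1}M_1dt'\Big).
\]
At $t=Q^{-l}$ this is at least $e^{-Cl^2}$ for large $l$. Equation~(\ref{eq:tail}) bounds the same quantity by $Ce^{-cq^l}$, which is a contradiction.
\end{proof}

\subsection{Runaway in Finite Time}

On the other side of the threshold, the eigenvector of Eq.~(\ref{eq:A}) provides a moment inequality of Povzner's type \cite{Povzner}. The uniqueness argument is the usual weighted $L^1$ estimate; see Ref.~\cite{MW}.

\begin{theorem}\label{th:exist}
Let the initial data be admissible.

(a) If $r\le r_c$, a finite-energy solution exists on some time interval.

(b) If $r<r_c$, fix $s>1$ with $\lambda(s)<0$ and put $p=2s$. Among solutions with densities and with $M_{p+1}$ locally integrable in time, there is a unique maximal one. Its lifetime $t_*$ is finite, and for $0\le t<t_*$,
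\begin{equation}\label{eq:rate}
\frac c{(t_*-t)^2}\le\Theta_+(t)\le\frac1{\nu_{+-}^2\alpha^4(t_*-t)^2},\qquad \sum_i\int|v-u_+|^pf_i\le C\,\Theta_+^{p/2}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Existence.} Choose $s>1$ with $\lambda(s)\le0$, and put $p=2s$. Set $\varphi_i=c_i(s)\eps_i^s$ and $Y=\sum_in_i\int\varphi_if_i$, so that $Y$ is comparable to $M_p$. For $|w|\le|v|$,
\[
|\Delta_{ij}(v,w)|\le C|v|^p,\qquad|\Delta_{ij}(v,w)-\Delta_{ij}(v,0)|\le C|v|^{p-1}|w|,\qquad|B(g)-B(v)|\le|w| .
\]
These bounds, and the symmetric ones for $|v|\le|w|$, give
\begin{equation}\label{eq:pov}
B(g)\Delta_{ij}(v,w)\le B(v)\Delta_{ij}(v,0)+B(w)\Delta_{ji}(w,0)+C\big(|v|^p|w|+|v||w|^p\big),
\end{equation}
uniformly in $\Lambda\le\infty$. By Eq.~(\ref{eq:eig}), $\sum_j\nu_{ij}\Delta_{ij}(v,0)=\lambda(s)\varphi_i(v)$. Therefore
\begin{equation}\label{eq:Y}
\dot Y\le\lambda(s)\sum_in_i\int B(v)\varphi_if_i+CM_1M_p .
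\end{equation}

In particular, $\dot Y\le CY^{1+1/p}$. So $Y$ is bounded for a time $cY(0)^{-1/p}$, independently of $\Lambda$, and Lemma~\ref{lem:cut} proves (a). Only finite entropy and finite $M_p$ have been required of the data.

From now on, $\lambda(s)<0$. Equation~(\ref{eq:Y}) and lower semicontinuity show that the limit has $M_{p+1}$ integrable in time. Test functions growing like $|v|^p$ are then allowed, and Eq.~(\ref{eq:Y}) holds with $B(v)=|v|$.

\emph{Uniqueness.} Let $d_i$ be the difference of two solutions and $\mu_i$ their mean. The difference of the pair densities is $d_i(v)\mu_j(w)+\mu_i(v)d_j(w)$. Put $\Phi_i=1+\varphi_i$ and $\|d\|=\sum_in_i\int\Phi_i|d_i|$. Multiplying the equation for $d_i$ by $n_i\Phi_i\,{\rm sgn}\,d_i$ and summing gives
\[
\frac{d\|d\|}{dt}\le\sum_{i,j}n_i\nu_{ij}\iint|g|\,\big[\Delta_{ij}(v,w)+2\Phi_j(w)\big]\,|d_i(v)|\,\mu_j(w)\le C\big(1+M_{p+1}[\mu]\big)\|d\| .
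\]
The last step uses Eq.~(\ref{eq:pov}) and $\lambda(s)<0$. Gronwall's lemma gives $d=0$.

The local solutions thus join into a maximal one, which continues as long as $M_p$ stays bounded. Its lifetime $t_*$ is finite by Lemma~\ref{lem:heat}. Integrating Eq.~(\ref{eq:heat}) up to $t_*$ gives the upper bound on $\Theta_+$.

\emph{Centered moments.} The mean velocities can also run away, so we use the moments $\tilde M_k=\sum_i\int|v-u_+|^kf_i$. Write $\Theta=\Theta_+$, and note that $\tilde M_2=\E|g|^2$. Jensen's inequality gives $\E|w-u_+|^3\le\E|g|^3$, and hence $\tilde M_3\le C\,\E|g|^3$. Equations~(\ref{eq:weak}), (\ref{eq:heat}) and (\ref{eq:theta}) then imply
\[
c\tilde M_3\le\dot\Theta\le C\tilde M_3,\qquad\Big|\frac{d\tilde M_2}{dt}\Big|\le C\tilde M_3,\qquad|\dot u_+|\le C\tilde M_2 .
\]
Since $\Theta\ge\Theta(0)>0$, integration yields $\tilde M_2\le C\Theta$.

Let $\tilde Y$ be defined like $Y$, with $\varphi_i(v-u_+)$ in place of $\varphi_i(v)$. The collision rule is Galilean covariant, so Eq.~(\ref{eq:Y}) applies, with an extra term bounded by $C|\dot u_+|\tilde M_{p-1}$. Thus
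\[
\frac{d\tilde Y}{dt}\le-c\tilde M_{p+1}+C\big(\tilde M_1\tilde M_p+\tilde M_2\tilde M_{p-1}\big)\le-\frac c2\tilde M_{p+1}+C\Theta^{(p+1)/2},
\]
by Young's inequality. Equation~(\ref{eq:heat}) gives $\Theta^{(p+1)/2}\le C\Theta^{p/2-1}\dot\Theta$, and so
\begin{equation}\label{eq:int}
\tilde M_p(t)+\int_0^t\tilde M_{p+1}\,dt'\le C\,\Theta(t)^{p/2}.
\end{equation}
This contains the moment bound in Eq.~(\ref{eq:rate}). It also shows that $\Theta\to\infty$ as $t\to t_*$. Otherwise $\tilde M_p$ and $u_+$ would stay bounded, and the solution would continue.

\emph{Lower bound on the rate.} Given $t$, choose $t''<t_*$ with $\Theta(t'')=2\Theta(t)$. H\"older's inequality and Eq.~(\ref{eq:int}) give
\[
\Theta(t)\le C\int_t^{t''}\tilde M_3\,dt'\le C\,(t_*-t)^{\frac{p-2}{p+1}}\,\Theta(t)^{\frac{3p}{2(p+1)}}.
\]
Since $p>2$, this is equivalent to $(t_*-t)\,\Theta(t)^{1/2}\ge c$.
\end{proof}

\section{Entropy}\label{sec:ent}

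\subsection{Entropy per Collision}

In an ordinary gas, the entropy production vanishes at equilibrium while collisions continue. For opposite signs of mass, it cannot even be small compared with the collision rate. The rate of unlike collisions is $Vn_+n_-\sigma_{+-}\E|g|$. By Eq.~(\ref{eq:H}), $k_BD/\E|g|$ is therefore a lower bound on the mean entropy produced per collision.

\begin{theorem}\label{th:gap}
For every $r\in(0,1)$ and all probability densities $f_\pm$ with finite first moments,
\begin{equation}\label{eq:gap}
D\ge\eta(r)\,\E|g|,\qquad\eta(r)=\max\left\{\frac r{96},\ \frac{3r^2}{2(2-r)^2}\right\}.
\end{equation}
The inequality is false with any constant larger than $16r/(1-r)^2$.
\end{theorem}

\begin{proof}
The idea is that the direction of $g$ is always correlated with $W$ before the collision, and is independent of it afterwards.

\emph{Step 1: an inequality on the line.} Let $x,y$ be independent real random variables with the same integrable law and no atoms. We claim that
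\begin{equation}\label{eq:line}
J:=\E\Big[x\,{\rm sgn}\Big(\frac x{1-r}-y\Big)\Big]\ge\theta\,\E|x|,\qquad\theta=\max\Big\{\frac r{2-r},\frac{\sqrt r}{12}\Big\}.
\end{equation}
Normalize so that $\E|x|=1$. Symmetrizing in $x$ and $y$ gives $J=\E\,k(x,y)$, where almost surely
\[
k(x,y)=\begin{cases}(|x|+|y|)/2&\text{if }|x-y|<r\max(|x|,|y|),\\ |x-y|/2&\text{otherwise}.\end{cases}
\]
In both cases $k\ge\frac r{2-r}\,\frac{|x|+|y|}2$. Hence $J\ge r/(2-r)\ge r/2$.

For the second bound, we may assume that $J\le1/12$. Since $k\ge|x-y|/2$, there is a number $y_0$ with $\E|x-y_0|\le2J$, and then $|y_0|\ge1-2J$. The interval $[y_0-4J,y_0+4J]$ has probability at least $1/2$, and $|x|\ge1-6J\ge1/2$ on it.

Divide this interval into $l=\lfloor16J/r\rfloor+1\le18J/r$ equal pieces. Each is shorter than $r/2$. By the Cauchy--Schwarz inequality, $x$ and $y$ lie in the same piece with probability at least $1/(4l)$. On that event $k\ge1/2$. So $J\ge1/(8l)\ge r/(144J)$, which proves Eq.~(\ref{eq:line}).

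\emph{Step 2: three dimensions.} For vectors $X$ and $X'\neq0$,
\[
X\cdot\frac{X'}{|X'|}=2\big\langle(X\cdot\omega)\,{\rm sgn}(X'\cdot\omega)\big\rangle,\qquad|X|=2\langle|X\cdot\omega|\rangle .
\]
Fix $w$ and $\omega$, and apply Eq.~(\ref{eq:line}) to $x=(v-w)\cdot\omega$ and $y=(z-w)\cdot\omega$. Here $(W-z)\cdot\omega=x/(1-r)-y$. Averaging over $w$ and $\omega$ gives
\begin{equation}\label{eq:corr}
\E\big[g\cdot e(W)\big]\ge\theta\,\E|g|,\qquad e(W)=\int\frac{W-z}{|W-z|}\,f_+(z)\,dz,\qquad|e|\le1 .
\end{equation}

\emph{Step 3: relative entropy.} The ratio $D/\E|g|$ is the relative entropy of the probability density $P=|g|F/\E|g|$ with respect to $\bar P=|g|\bar F/\E|g|$. Let $\xi=e(W)\cdot g/|g|$. Under $P$, its mean is at least $\theta$. Under $\bar P$, the direction of $g$ is uniform given $W$, so the mean of $e^{\tau\xi}$ is at most $\sinh\tau/\tau\le e^{\tau^2/6}$. The Gibbs variational inequality gives, for $\tau>0$,
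\[
\frac D{\E|g|}\ge\tau\int\xi P-\ln\int e^{\tau\xi}\bar P\ge\tau\theta-\frac{\tau^2}6 .
\]
The choice $\tau=3\theta$ gives $3\theta^2/2=\eta(r)$.

\emph{Step 4: an upper bound on the best constant.} Take centered Maxwellians with $k_BT_+=-k_BT_-=1$. Jensen's inequality and Eq.~(\ref{eq:gain}) give
\[
D\le\E\Big[|g|\Big\langle\ln\frac{F(v,w)}{F(v',w')}\Big\rangle\Big]=\frac\kappa2\,\E\big[|g|\,g\cdot(av-bw)\big].
\]
Each component of $g$ has variance $\beta=1/a+1/b$. The conditional mean of $av-bw$ given $g$ is $2g/\beta$, and $\E|g|^3=4\beta\,\E|g|$. The right side therefore equals $4\kappa\,\E|g|=16r(1-r)^{-2}\,\E|g|$.
\end{proof}

\subsection{Entropy of the Mixture}

A diverging energy does not by itself imply a diverging entropy, because a few fast particles could carry all the energy. The last theorem rules this out.

\begin{theorem}\label{th:entropy}
Let $r<r_c$, and consider the solution of Theorem~\ref{th:exist}(b). For $0\le t<t_*$,
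\begin{gather}
\frac c{(t_*-t)^2}\le\pm T_\pm(t)\le\frac C{(t_*-t)^2},\label{eq:T}\\
0\le S_+^{\rm eq}(T_+(t))+S_-^{\rm eq}(T_-(t))-S(t)\le CNk_B,\label{eq:near}\\
\Big|S(t)-S(0)-3Nk_B\ln\frac{t_*}{t_*-t}\Big|\le CNk_B.\label{eq:law}
\end{gather}
Over every time interval in $[0,t_*)$, the increase of $S$ is at least $\eta(r)k_B$ times the number of unlike collisions.
\end{theorem}

\begin{proof}
By uniqueness, Eq.~(\ref{eq:H}) can be applied from any starting time. Together with Theorem~\ref{th:gap}, this proves the last assertion.

Put $L(t)=1/(t_*-t)$. The main task is to show that $H(f_i)\le-3\ln L+C$. We use the smoothing produced by two successive collisions, an idea due to Abrahamsson for ordinary gases \cite{Abrahamsson}. The estimate needed here is derived below.

\emph{Step 1: the collision frequency.} Fix $i$ and write Eq.~(\ref{eq:B}) as $\partial_tf_i=K_tf_i-\Gamma f_i$, where
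\[
(K_t\mu)(A)=\sum_j\nu_{ij}\iint|g|\,\langle1_A(v')\rangle\,\mu(dv)f_j(t,dw),\qquad\Gamma(t,v)=\sum_j\nu_{ij}\int|g|\,f_j(t,dw).
\]
For every $v$, the triangle inequality gives $\int|v-w|f_+(dw)\ge\frac12\int|w-u_+|f_+(dw)$. H\"older's inequality and Eq.~(\ref{eq:rate}) bound the right side below by $c\sqrt{\Theta_+}$. Also, $|\dot u_+|\le CL^2$, so that $|u_+|\le CL$. Hence, for some $\delta>0$,
\begin{equation}\label{eq:freq}
\Gamma(t,v)\ge\delta L(t),\qquad M_1(t)\le CL(t).
\end{equation}

\emph{Step 2: smoothing.} Let $\mu$ be the uniform probability on a sphere with center $v_0$ and radius $\rho$. Let $|A|$ be the volume of a Borel set $A$. We claim that
\begin{equation}\label{eq:sphere}
(K_t\mu)(A)\le C\rho^{-1}|A|^{2/3}.
\end{equation}
Fix $j$ and $w$, translate so that $w=0$, and write $\gamma=\gamma_{ij}$, which differs from $0$ and $1$. Given $v$, the velocity $v'$ is uniform on the sphere with center $(1-\gamma)v$ and radius $|\gamma||v|$. Its law, multiplied by the rate $|v|$, is
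\[
\frac1{2\pi|\gamma|}\,\delta_{\rm Dirac}\big(|v'|^2-2(1-\gamma)\,v'\cdot v+(1-2\gamma)|v|^2\big)\,dv' .
\]
Put $v=v_0+\rho\,\omega_0$, with $\omega_0$ a uniform unit vector. The argument of the delta function is affine in $\omega_0$. Its coefficient has length $2\rho|1-\gamma||v'-v_1|$, where $v_1=(1-2\gamma)v_0/(1-\gamma)$. The projection of $\omega_0$ on any axis is uniform on $[-1,1]$, so the resulting density is at most
\[
\frac1{8\pi|\gamma(1-\gamma)|\,\rho\,|v'-v_1|}.
\]
Since $\int_A|v'-v_1|^{-1}dv'\le C|A|^{2/3}$, Eq.~(\ref{eq:sphere}) follows.

For any positive measure $\mu$, the measure $K_{t'}\mu$ is a superposition of uniform measures on spheres, with weights proportional to their radii. These weights cancel the factor $\rho^{-1}$. Likewise, $f_i(0)\le C(1+|v|)^{-3}$ is dominated by a superposition of such measures, and $\int_0^\infty\rho(1+\rho)^{-3}d\rho<\infty$. Therefore
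\begin{equation}\label{eq:two}
(K_{t''}K_{t'}\mu)(A)\le C\mu(\mathbb R^3)\,|A|^{2/3},\qquad(K_{t'}f_i(0))(A)\le C|A|^{2/3}.
\end{equation}

\emph{Step 3: absence of concentration.} Apply Duhamel's formula twice, starting from a time $t_0\le t$. With $\Pi_{t't''}$ denoting multiplication by $\exp(-\int_{t'}^{t''}\Gamma)$,
\[
f_i(t)=\Pi_{t_0t}f_i(t_0)+\int_{t_0}^t\Pi_{t't}K_{t'}\Pi_{t_0t'}f_i(t_0)\,dt'+\iint_{t_0<t'<t''<t}\Pi_{t''t}K_{t''}\Pi_{t't''}K_{t'}f_i(t')\,dt'dt'' .
\]
Let $R=L(t)/L(t_0)$. By Eq.~(\ref{eq:freq}), $\Pi_{t't''}\le[L(t')/L(t'')]^\delta$, and $K_{t'}f_i(t_0)$ has mass at most $CL(t')$. The first two terms thus have total mass at most $CR^{-\delta}(1+\ln R)$. The third is bounded by Eq.~(\ref{eq:two}), with $t-t_0\le R/L(t)$. This gives
\begin{equation}\label{eq:c1}
f_i(t,A)\le CR^{-\delta}(1+\ln R)+CR^2L(t)^{-2}|A|^{2/3},\qquad1\le R\le L(t)/L(0).
\end{equation}
Taking instead $t_0=0$, and using both parts of Eq.~(\ref{eq:two}) with $\Pi\le1$, gives
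\begin{equation}\label{eq:c2}
f_i(t,A)\le C|A|^{2/3}.
\end{equation}

For $y\ge0$, the set $A_y=\{v:f_i(t,v)>L^{-3}e^y\}$ has volume at most $L^3e^{-y}$. If $e^{y/6}\le L(t)/L(0)$, use Eq.~(\ref{eq:c1}) with $R=e^{y/6}$. Otherwise, use Eq.~(\ref{eq:c2}) and $L^2\le Ce^{y/3}$. In either case,
\[
f_i(t,A_y)\le C(1+y)e^{-\delta y/6}+Ce^{-y/3}.
\]
Consequently,
\[
H(f_i)+3\ln L=\int f_i\ln(L^3f_i)\le\int_0^\infty f_i(t,A_y)\,dy\le C .
\]

\emph{Step 4: comparison with Maxwellians.} A Maxwellian maximizes the entropy at fixed variance, and $\Theta_i\le\tilde M_2\le CL^2$. Hence, for both species,
\[
3\ln L-C\le-H(f_i)\le\frac32\ln\frac{2\pi e\,\Theta_i}3\le3\ln L+C .
\]
Substituting the third member for $-H(f_i)$ in Eq.~(\ref{eq:defS}) gives exactly Eq.~(\ref{eq:ST}). The chain of inequalities therefore proves Eqs.~(\ref{eq:T})--(\ref{eq:law}).
\end{proof}

\section{Discussion}\label{sec:disc}

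For a single species of negative mass, negative temperature gives a positive partition function and a real entropy, with no dependence on the parity of $N$. For a colliding mixture, the fixed total entropy proposed in Ref.~\cite{Campos} must be replaced. When $r<r_c$, the replacement is
\[
S(t)=S_+^{\rm eq}(T_+(t))+S_-^{\rm eq}(T_-(t))+O(Nk_B)=3Nk_B\ln\frac{t_*}{t_*-t}+O(Nk_B).
\]
Each species has its own temperature, of the same sign as its mass, and all velocities are real.

A description by two temperatures, similar to the one used for fields in Ref.~\cite{Gross}, is thus correct for the entropy up to a bounded term when $r<r_c$. It fails when $r>r_c$. The heating rate (\ref{eq:theta}) is finite on Maxwellians for every $r<1$, so a calculation restricted to them cannot detect the threshold. The threshold is set by rare fast particles, which gain energy in unlike collisions and lose it in like ones.

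Nearly opposite masses always lie on the instantaneous side, since $r_c<1$. Reducing $\sigma_{+-}$ with the other parameters fixed moves $r_c$ toward $1$. However, Lemma~\ref{lem:heat} shows that no nonzero coupling gives a permanent finite-energy state.

These are statements about the homogeneous, nonrelativistic Boltzmann equation for hard spheres. That equation has been assumed here, and not derived from the motion of finitely many particles. In a physical gas, the divergences would mark the point at which the nonrelativistic or hard-sphere description fails.

Three questions remain open. At $r=r_c$, we have proved existence and a finite lifetime, but not uniqueness or the entropy law. Below $r_c$, we have not shown that the rescaled distributions converge to a self-similar profile. Finally, the best constant in Theorem~\ref{th:gap} is known only to lie between $\eta(r)$ and $16r/(1-r)^2$.

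\end{document}
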